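# Every locale is the spectrum of a localic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manuell's spectrum of a localic semiring has the Zariski, Stone, Gelfand and Hofmann–Lawson spectra as special cases. We determine which locales it produces: all of them occur, and rings suffice. For each locale $X$ we construct a commutative localic ring whose open prime anti-ideals are classified by $X$ and whose frame of radical ideals is $\mathcal OX$. This is the localic counterpart of Hochster's theorem.

We also prove that every frame is the lattice of closed radical ideals of a complete topological ring, and that the spaces of closed prime ideals of such rings are exactly the sober spaces. Finally, we show that the spectrum of a localic ring need not exist, and that for a compact ring it need not be given by the radical ideals.

## 0. Introduction

Each spectrum construction comes with an inverse problem: which spaces does it produce? For distributive lattices, commutative C\*-algebras and continuous frames the answer is part of a duality theorem. For commutative rings it is Hochster's theorem [9] that every spectral space is a Zariski spectrum. A pointfree treatment is given in [1] and a recent short proof in [16].

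Manuell [12, 13] brought these four constructions under one definition. The spectrum of a localic semiring is the locale which classifies its open prime anti-ideals, provided there is one. His main theorem is that for *approximable* semirings the spectrum exists and its opens are the closed radical ideals. His examples exhibit the locally compact locales as spectra of semirings. Together with Hochster's theorem, they exhibit the coherent and the compact regular locales as spectra of rings. We solve the inverse problem for this spectrum completely.

**Theorem.** *For every locale $X$ and every field $\Bbbk$ there is a commutative localic $\Bbbk$-algebra $R$ whose spectrum exists and is isomorphic to $X$, and for which $\operatorname{Rad}(R)\cong\mathcal OX$.*

| Class of algebra | Spectra which occur |
|---|---|
| Distributive lattices | Coherent locales |
| Commutative rings | Coherent locales |
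| Commutative unital C\*-algebras | Compact regular locales |
| Continuous frames | Locally compact locales |
| Commutative localic rings | All locales (Theorem 4.8) |
| Complete commutative topological rings (hull-kernel topology) | Sober spaces (Corollary 5.2) |

In particular, a spectrum can be nontrivial and have no points. Such spectra are out of reach of the main theorem of [12], because approximable semirings have spatial spectra (Proposition 5.4). On the topological side, rings of continuous functions realise the completely regular spaces, and de Brecht [4] has studied closed prime spectra of coPolish rings. We know of no earlier realisation theorem for commutative rings which covers even the locally compact sober spaces.

Our ring is a completed polynomial ring. We remove its unwanted prime ideals by making certain sequences $g-ft_q$ converge to zero, which puts $g$ in each closed ideal containing $f$. Imposing the covers of $X$ directly in this way would force a compactness property on $X$. We therefore adjoin elements converging to $1$ and impose each cover only on high powers of them. The main difficulty is to control the many generalised points of the localic completion.

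Several ingredients are borrowed. Ring topologies built from prescribed null sequences go back to work such as [11, 15], and valuations are central to Hochster's proof. The poset in Section 2 adapts the ideal models of quasi-Polish spaces [3, 5]. The words "moderate" and "negligible" in Section 3 come from Colombeau's theory of generalised functions.

### Outline

We first recall the spectrum and describe a way to reason about locales using countable models. Next we construct a topological polynomial ring and prove two estimates for it. We then pass to its localic completion, classify the closed radical ideals and deduce the main theorem. We finish with the topological versions and with two examples answering questions raised in [12].

## 1. Background

Unlike [12], we work classically, in ZFC. Thus every locale is overt and the overt weakly closed sublocales are the closed ones. Rings are commutative and unital. For locales see [14], and for continuous lattices see [7].

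### 1.1. Spectra of localic rings

Let $R$ be a localic ring. For a locale $Y$, let $\mathrm{OPAI}_R(Y)$ be the set of opens $u$ of $Y\times R$ which satisfy, over $Y$,
$$0\notin u,\qquad 1\in u,\qquad f+g\in u\ \vdash\ f\in u\vee g\in u,\qquad fg\in u\ \dashv\vdash\ f\in u\wedge g\in u .$$
The *spectrum* of $R$ is a locale representing the functor $\mathrm{OPAI}_R$.

The sum and product of closed sublocales $I,J$ are the closures of the images of $I\times J$ under the ring operations. The closed ideals form a quantale $\operatorname{Idl}(R)$, which is a quotient of the multiplicative quantale of closed sublocales. Its localic reflection $\operatorname{Rad}(R)$ consists of the ideals $I$ such that $J^2\le I$ implies $J\le I$ for every ideal $J$.

If the spectrum exists and has universal element $U$, the *comparison map* sends $I\in\operatorname{Rad}(R)$ to the open $\bigvee\{a\mid a\times W\le U\text{ for some open }W\text{ meeting }I\}$ of the spectrum.

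For an ordinary topological ring, "radical" has its usual meaning.

### 1.2. Points over a countable model

By a *model* we mean a countable elementary submodel $\mathcal M$ of $H_\theta$, where $\theta$ is a sufficiently large regular cardinal [10]. Any finitely many objects lie in a model. Finite subsets of $\mathcal M$ belong to $\mathcal M$, and countable members of $\mathcal M$ are subsets of it. A true existence statement with parameters in $\mathcal M$ has a witness in $\mathcal M$. We will often choose such witnesses without comment.

**Definition 1.1.** An *$\mathcal M$-point* of a locale $Z\in\mathcal M$ is a filter $p$ in $\mathcal OZ\cap\mathcal M$ which meets every set of opens $S\in\mathcal M$ with $\bigvee S\in p$. These form a space $Z_{\mathcal M}$, whose basic opens are the sets $\{p\mid a\in p\}$.

Locale maps in $\mathcal M$ act continuously on $\mathcal M$-points. The next lemma is a form of the Rasiowa–Sikorski lemma (compare [6, 8]).

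**Lemma 1.2.** *Suppose all the data below lie in $\mathcal M$.*

*i) If $a\not\le b$ in $\mathcal OZ$, then some $\mathcal M$-point contains $a$ but not $b$.*

*ii) Suppose $\mathcal OZ$ is presented by relations $\bigwedge s\le\bigvee_{t\in T}\bigwedge t$, where $s$ and the $t$ are finite sets of generators. Then the $\mathcal M$-points correspond to the sets $\xi\subseteq\mathcal M$ of generators which satisfy the relations lying in $\mathcal M$.*

*iii) If $Z=\lim_dZ_d$, then $Z_{\mathcal M}=\lim_{d\in\mathcal M}(Z_d)_{\mathcal M}$.*

*iv) If $Z$ is a complete metric space with a dense subset $D$, then $Z_{\mathcal M}$ is the closure of $D\cap\mathcal M$ in $Z$.*

*Proof.* For i), list the sets of opens in $\mathcal M$ as $S_0,S_1,\dots$, each infinitely often, and put $a_0=a$. If $a_n\le\bigvee S_n$, choose $s\in S_n\cap\mathcal M$ with $a_n\wedge s\not\le b$ and put $a_{n+1}=a_n\wedge s$. Otherwise put $a_{n+1}=a_n$. The $a_n$ generate the required filter.

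For ii), the opens are the families of finite sets of generators which are closed under supersets and under the following rules: if $r\cup t$ belongs to the family for all $t\in T$, then so does $r\cup s$. Given $\xi$, let $p$ consist of the opens in $\mathcal M$ having a member contained in $\xi$. This is a filter.

Let $\mathcal G\in\mathcal M$ be closed under supersets, and suppose its closure under the rules has a member contained in $\xi$. Take such a member appearing at the earliest stage of the transfinite closure. If a rule produced it, the rule could be chosen in $\mathcal M$, and one of its premises would be an earlier member contained in $\xi$. So it lies in $\mathcal G$.

Taking $\mathcal G=\bigcup S$ shows that $p$ is an $\mathcal M$-point. Taking the supersets of a singleton shows that $p$ restricts to $\xi$. The extension is unique because every open is a join of finite meets of generators. Part iii) is ii) applied to the usual presentation of a limit.

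For iv), consider balls with rational radius and centre in $D\cap\mathcal M$. Let $\zeta$ lie in the closure of $D\cap\mathcal M$ and in $\bigcup S$, where $S\in\mathcal M$. Some such ball contains $\zeta$ and lies in a member of $S$, which can be chosen in $\mathcal M$. So $\zeta$ defines an $\mathcal M$-point.

Conversely, an $\mathcal M$-point $p$ contains such balls of arbitrarily small radius, and their centres converge to some $\zeta$. Each open $a$ is a union of balls whose closures lie in $a$, so $a\in p$ implies $\zeta\in a$. If $\zeta\in a\in\mathcal M$, then a small ball from $p$ lies in $a$, so $a\in p$. ∎

Parts i), iii) and iv) recover the familiar fact that finite localic products of complete metric spaces are spatial. Hence a completely metrisable topological ring is a localic ring. Parts i) and iii) also give the following dictionary, in which $\mathcal M$ ranges over the models containing the data.

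**Corollary 1.3.** *Let $R$ be a localic ring. Then each $R_{\mathcal M}$ is a topological ring. An open $u$ of $Y\times R$ lies in $\mathrm{OPAI}_R(Y)$ if and only if its fibre over each $y\in Y_{\mathcal M}$ is the complement of a closed prime ideal of $R_{\mathcal M}$. For closed sublocales, $IJ\le K$ if and only if always $I_{\mathcal M}J_{\mathcal M}\subseteq K_{\mathcal M}$. Also $I$ is an ideal if and only if every $I_{\mathcal M}$ is.*

## 2. A topological polynomial ring

Fix a locale $X$ and a field $\Bbbk$, and put $L=\mathcal OX$.

### 2.1. Variables and valuations

Let $\mathscr B$ be the set of pairs $\beta=(a_\beta,E_\beta)$, where $a_\beta\in L$ and $E_\beta$ is a finite set of subsets of $L$, subject to the condition
$$\text{if } S\in E_\beta \text{ and } a_\beta\le\textstyle\bigvee S,\text{ then } a_\beta\le s\text{ for some } s\in S.$$
Put $\beta\le\gamma$ if $a_\gamma\le a_\beta$ and $E_\beta\subseteq E_\gamma$. Thus $\beta$ describes a point of $X$ well enough to respect the covers in $E_\beta$.

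A *mass* is a finitely supported function $\mu$ from the subsets of $L$ to $\mathbb Q_{\ge0}$, and $\|\mu\|$ is the sum of its values. A *weight* is any function $\lambda$ from the subsets of $L$ to $[0,\infty)$. We write $\lambda\cdot\mu=\sum_S\lambda(S)\mu(S)$. Let $\lambda_\beta$ be the weight which is $0$ on $E_\beta$ and $1$ elsewhere.

We define variables of *rank* $q\geq1$ and sets of polynomials $C_n$ by simultaneous recursion. The variables are:

- $x_\beta$, of rank $1$, for $\beta\in\mathscr B$;
- $w_{\mu,q}$, of rank $q$, for each mass with $\|\mu\|\le2^{-q}$ (the *$w$-variables*);
- $t_{f,g,q}$, of rank $q\ge2$, for $f,g\in C_{q-1}$.

The set $C_n$ consists of the $\Bbbk$-linear combinations of at most $n$ monomials, each of degree at most $n$ in variables of rank at most $n$. Let $A=\bigcup_nC_n$ be the polynomial ring in all these variables. For $a\in L$ we abbreviate $x_{(a,\varnothing)}$ to $x_a$.

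Each $\beta$ and $\lambda$ give a monomial valuation $\nu=\nu_{\beta,\lambda}\colon A\to[0,\infty]$. On variables it is
$$\nu(x_\gamma)=\begin{cases}0&\text{if }\gamma\le\beta,\\ \infty&\text{otherwise,}\end{cases}\qquad \nu(w_{\mu,q})=\lambda\cdot\mu,\qquad \nu(t_{f,g,q})=0 .$$
The value of a polynomial is the least value of its monomials. By Gauss's lemma, $\nu(fg)=\nu(f)+\nu(g)$. We write $\nu_\beta$ for $\nu_{\beta,\lambda_\beta}$. If $\beta\le\gamma$, then $\nu_{\gamma,\lambda}\le\nu_{\beta,\lambda}$ and $\nu_\gamma\le\nu_\beta$.

**Definition 2.1.** We write $f\mid_\beta g$ if $\min(\nu_{\beta,\lambda}(f),2)\le\nu_{\beta,\lambda}(g)$ for all weights $\lambda\ge\lambda_\beta$.

This relation is transitive, and $f\mid_\beta g$ implies $fh\mid_\beta gh$.

**Lemma 2.2.** *Let $z$ be a product of $w$-variables with $\nu_\beta(z)<\frac32$. If $f\mid_\beta z$, then $f\mid_\gamma x_\beta z^4$ for every $\gamma\in\mathscr B$.*

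*Proof.* Let $\lambda$ be any weight, and let $c>0$ satisfy $c\,\nu_{\beta,\lambda}(z)\le\frac12$. For $\lambda'=\lambda_\beta+c\lambda$ we have $\nu_{\beta,\lambda'}(z)<2$. Hence $c\,\nu_{\beta,\lambda}(f)\le\nu_{\beta,\lambda'}(f)<2$. As $c$ was arbitrary, $\nu_{\beta,\lambda}(f)\le4\nu_{\beta,\lambda}(z)$.

For $\gamma\ge\beta$ this gives $\nu_{\gamma,\lambda}(f)\le\nu_{\gamma,\lambda}(x_\beta z^4)$. For all other $\gamma$ the right-hand side is infinite. ∎

### 2.2. The topology

To each variable $t$ other than the $x_\beta$ we attach an element $e_t$, whose *index* is the rank of $t$.

- If $t=w_{\mu,q}$, then $e_t=1-t$, and its *level* is $1$.
- If $t=t_{f,g,q}$, then $e_t=g-ft$, and its *level* is the least $n$ with $f,g\in C_n$.

For finite $F\subseteq\mathscr B$, we call $e_t$ *$F$-null* if it is of the first kind, or if it is of the second kind and $f\mid_\beta g$ for all $\beta\in F$. The level of a variable is its rank.

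**Definition 2.3.** Fix $F$. An *expression of size $m$* is a sum of at most $m$ terms. Each term is a scalar times a product of at most $m$ factors, and each factor is a variable or an $F$-null element, of level at most $m$.

Let $D_m$ be the set of values of such expressions. Let $J_{m,q}$ be the set of values of those in which every term has an $F$-null factor of index at least $q$. For $\varphi\colon\mathbb N\to\mathbb N$, let $V_{F,\varphi}$ be the set of finite sums $\sum_{m\ge1}v_m$ with $v_m\in J_{m,\varphi(m)}$.

**Lemma 2.4.** *The sets $V_{F,\varphi}$ are a base of neighbourhoods of $0$ for a ring topology $\tau_F$. For each neighbourhood $V$ and each $n$ there is a neighbourhood $V'$ with $C_nV'\subseteq V$.*

*Proof.* The sets are symmetric and form a filter base. We have $J_{m,q}+J_{m,q}\subseteq J_{2m,q}$ and $D_mJ_{m,q}\subseteq J_{2m^2,q}$. Write $V=V_{F,\varphi}$ and $V'=V_{F,\varphi'}$.

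If $\varphi'(m)=\varphi(2m)$, then $V'+V'\subseteq V$. If $\varphi'(m)=\varphi(2(m+n)^2)$, then $C_nV'\subseteq V$. If $\varphi'(m)=\varphi(4m^4)$, then $V'V'\subseteq V$, because
$$\Big(\sum_m v_m\Big)\Big(\sum_m v'_m\Big)=\sum_m\Big(v_m\sum_{l\le m}v'_l+v'_m\sum_{l<m}v_l\Big)$$
and the $m$-th summand on the right lies in $J_{4m^4,\varphi'(m)}$. ∎

The topology $\tau_F$ becomes finer as $F$ grows. We give $A$ the supremum $\tau$ of all the $\tau_F$. By construction, $w_{\mu,q}\to1$ as $q\to\infty$, uniformly in $\mu$. Moreover, $ft_{f,g,q}\to g$ in $\tau_F$ whenever $f\mid_\beta g$ for all $\beta\in F$.

We must show that these limits do not destroy the valuations.

**Lemma 2.5.** *Let $F=\{\beta\}$ and $q>m$. Let $G$ be an expression of size $m$, and obtain $G'$ by deleting the terms which have a null factor of index at least $q$. Then there is a mass $\mu$ with $\|\mu\|\le m^32^{-q}$ such that*
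$$\min(\nu_{\beta,\lambda}(G),2)\le\nu_{\beta,\lambda}(G')+\lambda\cdot\mu\qquad\text{for all }\lambda\ge\lambda_\beta .$$

*Proof.* Let $e_i=g_i-f_it_i$, for $1\le i\le r\le m^2$, be the distinct null factors of index at least $q$. Here $f_i=g_i=1$ if $t_i$ is a $w$-variable. Since $t_i$ has rank greater than $m$, it occurs in no $f_j$ or $g_j$, and in no factor other than $e_i$. Let $\mu$ be $m$ times the sum of the masses of the $w$-variables among the $t_i$.

Fix $\nu=\nu_{\beta,\lambda}$ with $\lambda\ge\lambda_\beta$. Take the polynomial ring in the variables other than the $t_i$, factor out the prime ideal $\{\nu=\infty\}$, and let $K$ be the valued field of fractions.

If $\nu(g_i)\ge2$, put $c_i=0$. Otherwise $\nu(f_i)\le\nu(g_i)<2$, and we put $c_i=g_i/f_i\in K$. In both cases $\nu(c_i)\ge0$ and $\nu(g_i-f_ic_i)\ge2$. So the substitution $t_i\mapsto c_i$ gives $G(c)\in K$ with $\nu(G(c)-G')\ge2$.

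As a polynomial in the $t_i$, the element $G$ has degree at most $m$ in each. Hence all its coefficients have value at least $\nu(G)-\lambda\cdot\mu$, and so does $G(c)$. Therefore $\nu(G')\ge\min(\nu(G)-\lambda\cdot\mu,2)$. ∎

**Proposition 2.6.** *For each $\beta$ and $n$ there is a $\tau_{\{\beta\}}$-neighbourhood $V$ of $0$ with the following property. For all $f\in C_n$ and $v\in V$ there is a $w$-variable $w$ of rank $n$ with $(f+v)\mid_\beta fw$.*

*Proof.* Put $m_N=n+N^2$. Choose $\varphi$ with $\varphi(N)>m_N$ and $\sum_Nm_N^32^{-\varphi(N)}\le2^{-n}$, and let $V=V_{\{\beta\},\varphi}$.

If $v=v_1+\dots+v_N$ with $v_l\in J_{l,\varphi(l)}$, then $f+v$ is an expression of size $m_N$. Apply Lemma 2.5 with $q=\varphi(N)$. The deletion removes $v_N$, leaves $f$ alone, and replaces each other $v_l$ by another element of $J_{l,\varphi(l)}$.

Repeating this for $N-1,\dots,1$ leaves only $f$. The masses produced add up to some $\mu$ with $\|\mu\|\le2^{-n}$, and $w=w_{\mu,n}$ is as required. ∎

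The second estimate will give us control over all the points of the completion.

**Proposition 2.7.** *Let $(V_n)$ be a sequence of $\tau_F$-neighbourhoods of $0$. There are a $\tau_F$-neighbourhood $V$ and numbers $N(m)$ such that any two elements of $C_m+V$ lie in a common set $C_n+V_n$ with $m\le n\le N(m)$.*

*Proof.* Choose neighbourhoods $V_n'$ with $V'_n+V'_n\subseteq V_n$. Fix $m$ and put $M=m+m^2$. Starting from $q_0=1$, define $n_i$ and $q_{i+1}$ in turn. Choose $n_i\ge m$ so that $C_{n_i}$ contains every expression of size $M$ whose null factors all have index less than $q_i$. Then choose $q_{i+1}>q_i$ with $J_{M,q_{i+1}}\subseteq V'_{n_i}$.

Two expressions of size $M$ have at most $2M^2$ null factors between them. So for some $i\le2M^2$, none of their indices lies in $[q_i,q_{i+1})$. Both expressions then lie in $C_{n_i}+V'_{n_i}$. Put $N(m)=\max_{i\le2M^2}n_i$.

Now choose $\varphi_m$ with $V_{F,\varphi_m}\subseteq\bigcap_{n\le N(m)}V'_n$. Choose $\varphi$ with $\varphi(l)\ge\varphi_m(l)$ whenever $l>m$, and let $V=V_{F,\varphi}$. An element $f+\sum_lv_l$ of $C_m+V$ is the sum of $f+\sum_{l\le m}v_l\in D_{m+m^2}$ and an element of $V_{F,\varphi_m}$. The claim follows. ∎

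## 3. The localic completion

By Lemma 2.4, each $V^0=V_{F,\varphi}$ begins a sequence of neighbourhoods $V^i$ such that $V^i$ contains $V^{i+1}+V^{i+1}$, $V^{i+1}V^{i+1}$ and $C_{i+1}V^{i+1}$. Such a sequence defines a pseudometrisable ring topology. Thus $\tau$ is the directed supremum of the pseudometrisable ring topologies $\sigma$ coarser than it.

The Hausdorff completions $\hat A_\sigma$ are completely metrisable, so they are localic $\Bbbk$-algebras. We define
$$R=\lim_\sigma\hat A_\sigma ,$$
where the limit is taken in locales. The ordinary points of $R$ form the Hausdorff completion $\hat A$ of $(A,\tau)$.

Fix a model $\mathcal M$ containing $X$ and $\Bbbk$, and put $A_{\mathcal M}=A\cap\mathcal M$. Parts iii) and iv) of Lemma 1.2 give the following.

**Lemma 3.1.** *The ring $R_{\mathcal M}$ is the Hausdorff completion of $A_{\mathcal M}$ for the neighbourhoods $V\cap\mathcal M$, where $V\in\mathcal M$ is a $\tau$-neighbourhood of $0$. In particular, it is a Polish ring.*

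We use the same name for an element of $A_{\mathcal M}$ and its image in $R_{\mathcal M}$. We write $\overline V$ for the closure of $V\cap\mathcal M$ in $R_{\mathcal M}$. An element of $A_{\mathcal M}$ which lies in $\overline V$ belongs to $V+V$.

**Definition 3.2.** A *scale* is a strictly increasing sequence $(n_k)_{k\ge1}$ of positive integers which eventually exceeds each function $\mathbb N\to\mathbb N$ in $\mathcal M$. Relative to a scale, we make the following definitions.

i) A sequence $(f_k)$ in $A_{\mathcal M}$ is *moderate* if $f_k\in C_{\pi(n_k)}$ for all $k$, for some strictly increasing $\pi\in\mathcal M$.

ii) For finite $F\in\mathcal M$, a sequence $(v_k)$ in $R_{\mathcal M}$ is *$F$-negligible* if, for each sequence $(V_n)\in\mathcal M$ of $\tau_F$-neighbourhoods of $0$, we have $v_k\in\overline{V_{n_k}}$ for large $k$. It is *negligible* if this holds for every such $F$.

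iii) A moderate sequence $(h_k)$ *approximates* $h\in R_{\mathcal M}$ if $(h-h_k)$ is negligible.

iv) A *correction* is a moderate sequence $(w_k)$ of $w$-variables in which $w_k$ has rank at least $n_k$.

Moderate sequences form a ring. Negligible sequences tend to $0$. By Lemma 2.4 they are closed under sums, products and multiplication by moderate sequences, so approximations may be added and multiplied. If $(v_k)$ is negligible then so is $(v_{k+1})$, since we may take the $V_n$ to be decreasing.

A correction tends to $1$, and its $k$-th term has mass of norm at most $2^{-k}$. Finally, suppose $h$ lies in the closure of a set $N\subseteq A_{\mathcal M}$. As $\mathcal M$ is countable, there are $f_k\in N$ with $(h-f_k)$ negligible, although $(f_k)$ need not be moderate.

**Lemma 3.3.** *Any $h,h'\in R_{\mathcal M}$ have approximations relative to a common scale, with $h_k,h'_k\in C_{n_k}$.*

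*Proof.* Enumerate the pairs $(F,(V_n))\in\mathcal M$ from Definition 3.2 and the functions $\mathbb N\to\mathbb N$ in $\mathcal M$. At stage $k$, combine the first $k$ pairs into one by taking the union of the sets $F$ and the intersections of the neighbourhoods. It suffices to find arbitrarily large $n$ with $h,h'\in(C_n\cap\mathcal M)+\overline{V_n}$ for this pair.

Choose $(V'_n)\in\mathcal M$ with $V'_n+V'_n\subseteq V_n$, and apply Proposition 2.7 to it to obtain $V,N\in\mathcal M$. Take sequences $f_i\to h$ and $f'_i\to h'$ in $A_{\mathcal M}$. They are Cauchy, so both lie eventually in $C_m+V$ for some $m$, which may be as large as we please.

For large $i$, both $h-f_i$ and $h'-f'_i$ lie in $\overline{V'_n}$ for all $n\le N(m)$. Since $f_i,f_i'\in C_n+V'_n$ for some $n$ with $m\le n\le N(m)$, we are done. ∎

**Lemma 3.4.** *Let $\beta\in\mathscr B\cap\mathcal M$, let $(f_k)$ be moderate, and let $(f'_k)$ be a sequence in $A_{\mathcal M}$ with $(f'_k-f_k)$ being $\{\beta\}$-negligible. Then there is a correction $(w_k)$ with $f'_k\mid_\beta f_kw_k$ for large $k$.*

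*Proof.* Suppose $f_k\in C_{\pi(n_k)}$. Let $V_n$ be the neighbourhood given by Proposition 2.6 for $\beta$ and $\pi(n)$. We may take $(V_n)\in\mathcal M$. Then $f'_k-f_k\in V_{n_k}$ for large $k$, and the proposition supplies $w_k$ of rank $\pi(n_k)$. ∎

**Lemma 3.5.** *Let $I$ be a closed ideal of $R_{\mathcal M}$. Let $(f_k)$ and $(g_k)$ be moderate, and suppose that for large $k$ we have $f_k\mid_\gamma g_k$ for all $\gamma$. If there are $y_k\in I$ with $(y_k-f_k)$ negligible, and $g_k\to g$, then $g\in I$.*

*Proof.* Let $V_{F,\varphi}\in\mathcal M$, and suppose $f_k,g_k\in C_{\pi(n_k)}$. Put $q(n)=\max(\pi(n)+1,\varphi(\pi(n)))$ and $t_k=t_{f_k,g_k,q(n_k)}$.

For large $k$, the element $g_k-f_kt_k$ is $F$-null, of level at most $\pi(n_k)$ and index at least $\varphi(\pi(n_k))$. So it lies in $V_{F,\varphi}$. The sequence $(t_k)$ is moderate, so $(y_k-f_k)t_k\to0$.

Thus $g-y_kt_k$ is the sum of an element of $V_{F,\varphi}$ and a term tending to $0$. As the neighbourhood was arbitrary, $g\in I$. ∎

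**Corollary 3.6.** *A closed ideal $I$ of $R$ lies in $\operatorname{Rad}(R)$ if and only if $I_{\mathcal M}$ is radical for every model containing $I$, $X$ and $\Bbbk$.*

*Proof.* We first show that $h^2,h'^2\in I_{\mathcal M}$ implies $hh'\in I_{\mathcal M}$. Take approximations as in Lemma 3.3, and put $s_k=w_{0,n_k+1}$. This variable occurs in neither $h_k$ nor $h'_k$, and it has value $0$ under each of our valuations. So $f_k=h_k^2+s_kh_k'^2$ always has value $2\min(\nu(h_k),\nu(h'_k))$, and $f_k\mid_\gamma h_kh'_k$ for all $\gamma$. Now apply Lemma 3.5 with $y_k=h^2+s_kh'^2$.

Let $Z$ be the preimage of $I$ under squaring. By the above and Corollary 1.3, $Z^2\le I$. Hence the ideal generated by $Z$ has its square below $I$. If $I\in\operatorname{Rad}(R)$, this gives $Z\le I$, so that each $I_{\mathcal M}$ is radical.

Conversely, suppose each $I_{\mathcal M}$ is radical and $J^2\le I$. Every $h\in J_{\mathcal M}$ has $h^2\in I_{\mathcal M}$, and so $J\le I$. ∎

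## 4. Closed ideals and the spectrum

For $\beta\in\mathscr B$, let $N_\beta=\{f\in A\mid\nu_\beta(f)\ge1\}$, which is an ideal of $A$. Let $O_\beta$ be the largest open of $R$ containing no point from $N_\beta$. If $\beta\le\gamma$, then $O_\beta\le O_\gamma$. Our candidate for the universal anti-ideal is
$$U=\bigvee_{\beta\in\mathscr B}a_\beta\times O_\beta\ \in\ \mathcal O(X\times R).$$

Until Theorem 4.8 we keep $\mathcal M$ fixed and take $\beta$ and $a$ from $\mathcal M$. We also write $O_\beta$ for the corresponding subset of $R_{\mathcal M}$. It is the complement of the closed ideal $\overline{N_\beta}$.

**Lemma 4.1.** *Let $(h_k)$ approximate $h$. If $h\in O_\beta$, then $\nu_\beta(h_k)<1$ for large $k$. If $h\notin O_\beta$, then there is a correction with $\nu_\beta(h_kw_k)\ge1$ for large $k$, and so $\liminf\nu_\beta(h_k)\ge1$. In particular, $f\in A_{\mathcal M}$ lies in $O_\beta$ if and only if $\nu_\beta(f)<1$.*

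*Proof.* The first claim holds because $h_k\to h$. For the second, choose $f_k\in N_\beta\cap\mathcal M$ with $(h-f_k)$ negligible. Lemma 3.4 gives $f_k\mid_\beta h_kw_k$, and the claim follows. For the last, use a constant sequence. ∎

**Lemma 4.2.** *For each $h\in R_{\mathcal M}$, the element $h^2$ lies in the closure of the ideal generated by $\{x_\beta\mid h\in O_\beta\}$.*

*Proof.* Let $(h_k)$ approximate $h$, and let $F\subseteq\mathscr B\cap\mathcal M$ be finite. Let $f$ be the sum of the $x_\beta$ with $\beta\in F$ and $h\in O_\beta$. For each remaining $\gamma\in F$, take a correction $(w_{\gamma,k})$ from Lemma 4.1. Put $g_k=(h_k\prod_\gamma w_{\gamma,k})^2$, so that $g_k\to h^2$.

For large $k$ we have $f\mid_\gamma g_k$ for all $\gamma\in F$. Indeed, if $h\in O_\gamma$ then $\nu_{\gamma,\lambda}(f)=0$, and otherwise $\nu_\gamma(g_k)\ge2$. Thus $g_k\in fA_{\mathcal M}+V$ for every $\tau_F$-neighbourhood $V\in\mathcal M$ of $0$. As $F$ was arbitrary, the result follows. ∎

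**Lemma 4.3.** *Let $(h_k)$ approximate $h\in O_\beta$. There are an index $j$, a product $z\in\mathcal M$ of $w$-variables and a correction $(w_k)$ such that*
$$h_k\mid_\gamma x_\beta(zw_j\cdots w_{k-1})^4\qquad\text{for all }k\ge j\text{ and all }\gamma .$$

*Proof.* The sequence $(h_{k+1}-h_k)$ is negligible. By Lemmas 3.4 and 4.1, there are a correction and an index $j\ge2$ such that $\nu_\beta(h_j)<1$ and $h_{k+1}\mid_\beta h_kw_k$ for all $k\ge j$.

Choose a monomial of $h_j$ with $\nu_\beta<1$, and let $z$ be the product of its $w$-variables, with multiplicity. Then $h_j\mid_\beta z$. By induction, $h_k\mid_\beta zw_j\cdots w_{k-1}$. The last product has $\nu_\beta<1+\sum_{i\ge2}2^{-i}=\frac32$, so Lemma 2.2 applies. ∎

For $p\in X_{\mathcal M}$, put $\mathscr B_p=\{\beta\in\mathscr B\cap\mathcal M\mid a_\beta\in p\}$.

Suppose $a\in p$ and $E\in\mathcal M$ is a finite set of subsets of $L$. For each $S\in E$ with $\bigvee S\in p$, choose a member of $S\cap p$. Let $a'$ be the meet of $a$ and these members. Then $(a',E)\in\mathscr B_p$. Thus $\mathscr B_p$ is directed, and its second coordinates can be made to contain any such $E$.

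The complement of the fibre of $U$ over $p$ is
$$P_p=\bigcap_{\beta\in\mathscr B_p}\overline{N_\beta}.$$

**Proposition 4.4.** *Each $P_p$ is a closed prime ideal, and $x_\beta\notin P_p$ if and only if $a_\beta\in p$.*

*Proof.* Clearly $P_p$ is a closed ideal. By Lemma 4.1 it omits $1$, and $x_\beta\in O_\gamma$ if and only if $\beta\le\gamma$. This proves the last claim.

Suppose $h,h'\notin P_p$. Then $h,h'\in O_\beta$ for some $\beta\in\mathscr B_p$. Take approximations on a common scale and apply Lemma 4.3 to both.

The masses of the corrections have summable norms. So there is a finite $E\in\mathcal M$ outside which all the products $(zw_j\cdots w_{k-1})^4$, for both $h$ and $h'$, have total mass at most $\frac14$. Choose $\gamma\in\mathscr B_p$ with $\gamma\ge\beta$ and $E_\gamma\supseteq E$.

Then $\nu_\gamma(h_k)\le\frac14$ and $\nu_\gamma(h'_k)\le\frac14$ for large $k$, so $\nu_\gamma(h_kh'_k)\le\frac12$. Since $(h_kh_k')$ approximates $hh'$, Lemma 4.1 gives $hh'\in O_\gamma$. ∎

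We now show that these are the only closed primes. For use in Section 5, we work in a subring $T\subseteq R_{\mathcal M}$ containing $A_{\mathcal M}$, with the subspace topology.

**Lemma 4.5.** *Let $I$ be a closed radical ideal of $T$, and let $w\in\mathcal M$ be a $w$-variable. If $y\in T$ and $wy\in I$, then $y\in I$.*

*Proof.* Let $w=w_{\mu,q}$. For $n\ge q$, put $N=2^{n-q}$ and $w'=w_{\mu/N,\,n}$. All our valuations agree on $w$ and $w'^N$, so $w\,t_{w,w'^N,r}\to w'^N$ as $r\to\infty$. Hence $w'^Ny\in I$, and so $w'y\in I$. Finally, $w'\to1$ as $n\to\infty$. ∎

Call $T$ *adequate* if every closed radical ideal of $T$ which meets $O_\beta$ contains $x_\beta$.

**Lemma 4.6.** *The ring $R_{\mathcal M}$ is adequate.*

*Proof.* Let $I$ be a closed radical ideal and let $h\in I\cap O_\beta$. Take $j$, $z$ and $(w_k)$ from Lemma 4.3.

Writing each $w_i$ as $1-e_{w_i}$ and expanding shows that $w_l\cdots w_{k-1}(w_k-1)\in J_{2^k,n_k}$ for all $l\le k$ and every $F$. For $\varphi\in\mathcal M$ we have $n_k\ge\varphi(2^k)$ when $k$ is large. So the tails of the telescoping series $\sum_kw_l\cdots w_{k-1}(w_k-1)$ lie in $V_{F,\varphi}$, uniformly in $l$. Consequently the products $\omega_l=\prod_{k\ge l}w_k$ converge in $R_{\mathcal M}$, and $\omega_l\to1$.

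The sequence $x_\beta(zw_j\cdots w_{k-1})^4$ is moderate. Lemma 3.5, with $f_k=h_k$ and $y_k=h$, gives $x_\beta(z\omega_j)^4\in I$. Hence $x_\beta z\omega_j\in I$.

By Lemma 4.5 we may cancel $z$ and any finite number of the $w_k$. So $x_\beta\omega_l\in I$ for all $l\ge j$. Letting $l\to\infty$ gives $x_\beta\in I$. ∎

**Proposition 4.7.** *Let $I$ be a closed radical ideal of an adequate ring $T$. Then*
$$I=T\cap\bigcap\{P_p\mid x_a\notin I\text{ for all }a\in p\}.$$
*If $I$ is prime, then $p=\{a\mid x_a\notin I\}$ is an $\mathcal M$-point and $I=T\cap P_p$.*

*Proof.* Since $A_{\mathcal M}$ is dense, Lemma 4.2 shows that each $h\in T\setminus I$ lies in some $O_\beta$ with $x_\beta\notin I$.

Fix such an $h$, and let $\beta_0$ be such a $\beta$. Enumerate the subsets of $L$ in $\mathcal M$ as $S_0,S_1,\dots$. Suppose we have $\beta_i$ with $x_{\beta_i}\notin I$. Let $w$ be the $w$-variable of rank $1$ with mass $\frac12$ at $S_i$ and $0$ elsewhere.

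By Lemma 4.5, $x_{\beta_i}w^2\notin I$. So this element lies in some $O_{\beta_{i+1}}$ with $x_{\beta_{i+1}}\notin I$. By Lemma 4.1 it has $\nu_{\beta_{i+1}}<1$. This forces $\beta_{i+1}\ge\beta_i$ and $S_i\in E_{\beta_{i+1}}$.

By the definition of $\mathscr B$, the $a_{\beta_i}$ generate an $\mathcal M$-point $p$. Each member of $\mathscr B_p$ lies below some $\beta_i$, and $I$ misses every $O_{\beta_i}$ by adequacy. Thus $I\subseteq P_p$ and $h\notin P_p$. So $I$ is the intersection of $T$ with the ideals $P_p$ containing $I$.

In particular, by Proposition 4.4, $x_\beta\in I$ if and only if $x_{a_\beta}\in I$. By adequacy, $I\subseteq P_p$ therefore holds exactly when $x_a\notin I$ for all $a\in p$. This proves the formula.

Now let $I$ be prime. The set $p=\{a\mid x_a\notin I\}$ is the union of the $\mathcal M$-points $p'$ with $I\subseteq P_{p'}$, and there is at least one of these. If $a,b\in p$, then $x_ax_b\notin I$, so some such $p'$ contains both $a$ and $b$. Hence $p$ is an $\mathcal M$-point. It is the largest one occurring in the formula, so $I=T\cap P_p$. ∎

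For $b\in L$, let $I_b$ be the closed complement of $\bigvee\{O_\beta\mid a_\beta\not\le b\}$. By Lemma 1.2 i), whenever $b\in\mathcal M$ we have
$$(I_b)_{\mathcal M}=\bigcap_{p\,\not\ni\, b}P_p.\tag{$*$}$$
In particular, $x_a\in I_b$ if and only if $a\le b$.

**Theorem 4.8.** *The functor $\mathrm{OPAI}_R$ is represented by $X$, with universal element $U$. The map $b\mapsto I_b$ is an isomorphism $\mathcal OX\cong\operatorname{Rad}(R)$, inverse to the comparison map.*

*Proof.* By Proposition 4.4 and Corollary 1.3, $U\in\mathrm{OPAI}_R(X)$.

Let $u\in\mathrm{OPAI}_R(Y)$. For $a\in L$, let $\psi^*(a)\in\mathcal OY$ be the restriction of $u$ to $Y\times\{x_a\}$. Take any model containing the data, and any $y\in Y_{\mathcal M}$. By Lemma 4.6 and Proposition 4.7, the fibre of $u$ over $y$ is the complement of $P_p$, where
$$p=\{a\in L\cap\mathcal M\mid\psi^*(a)\in y\}$$
is an $\mathcal M$-point of $X$.

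A model can be chosen to contain any given subset of $L$ as a member. So Lemma 1.2 i) shows that $\psi^*$ preserves joins and finite meets. It thus defines a locale map $\psi\colon Y\to X$, which sends $y$ to $p$.

The opens $u$ and $(\psi\times R)^*U$ have the same $\mathcal M$-points, so they are equal. The restriction of $U$ to $X\times\{x_a\}$ is $a$, so $\psi$ is the only map with this property. This proves the first claim.

By $(*)$ and Corollaries 1.3 and 3.6, each $I_b$ lies in $\operatorname{Rad}(R)$. The map $b\mapsto I_b$ is an order embedding.

Given $I\in\operatorname{Rad}(R)$, put $b=\bigvee\{a\mid x_a\in I\}$ and take a model containing $I$. An $\mathcal M$-point omits $b$ exactly when it omits every $a$ with $x_a\in I$. So Corollary 3.6, Proposition 4.7 and $(*)$ give $I_{\mathcal M}=(I_b)_{\mathcal M}$. Therefore $I=I_b$.

Finally, $I_b$ meets $O_\beta$ only if $a_\beta\le b$, and it meets $O_{(b,\varnothing)}$ in the point $x_b$. Since $U=\bigvee_\beta a_\beta\times O_\beta$, the comparison map sends $I_b$ to $b$. ∎

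## 5. Special cases

### 5.1. Topological rings

The ring $R$ has many generalised points which are not ordinary points, so the topological statement needs a further argument.

**Theorem 5.1.** *Every frame is isomorphic to the lattice of closed radical ideals of a complete Hausdorff topological $\Bbbk$-algebra, namely $\hat A$.*

*Proof.* Each point in $\hat A\cap\mathcal M$ determines an $\mathcal M$-point, and this identifies $T=\hat A\cap\mathcal M$ with a subring of $R_{\mathcal M}$. We show that $T$ is adequate. Let $I$ be a closed radical ideal of $T$, let $h\in I\cap O_\beta$, and approximate $h$ as in Lemma 3.3.

We claim there is an $n$ such that $h\in C_n+\overline V$ for every $\tau_{\{\beta\}}$-neighbourhood $V$ of $0$. Otherwise choose a counterexample $V_n$ for each $n$. As $h\in\mathcal M$, we may take $(V_n)\in\mathcal M$, and this contradicts $h-h_k\in\overline{V_{n_k}}$. So there are $f_k\in C_n\cap\mathcal M$ such that $(h-f_k)$ is $\{\beta\}$-negligible.

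Lemma 3.4 gives corrections with $f_k\mid_\beta h_kw'_k$ and $h_k\mid_\beta f_kw_k$ for large $k$. The first relation and Lemma 4.1 give $\nu_\beta(f_k)<\frac54$ for large $k$.

For large $j$ and $k$, the difference $f_j-f_k$ lies in the neighbourhood given by Proposition 2.6 for $\beta$ and $2n$. Apply that proposition to $0=(f_k-f_j)+(f_j-f_k)$. We obtain $\nu_\beta(f_k-f_j)\ge2-2^{-2n}\ge\frac74$.

Hence a single monomial with $\nu_\beta<\frac54$ occurs in $f_k$ for all large $k$. Let $z$ be the product of its $w$-variables. Then $h_k\mid_\beta zw_k$, and Lemma 2.2 gives $h_k\mid_\gamma x_\beta(zw_k)^4$ for all $\gamma$ and large $k$.

By Lemma 3.5, $x_\beta z^4$ lies in the closure of $hA_{\mathcal M}$, and so in $I$. Lemma 4.5 gives $x_\beta\in I$. Thus $T$ is adequate.

Now let $J$ be a closed radical ideal of $\hat A$. Put $b=\bigvee\{a\mid x_a\in J\}$ and take a model containing $J$. By Proposition 4.7 and $(*)$, we have $J\cap\mathcal M=T\cap(I_b)_{\mathcal M}$. By elementarity, $J$ is the set of ordinary points of $I_b$.

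Conversely, by $(*)$ the ordinary points of any $I_b$ form a closed radical ideal, which contains $x_a$ exactly when $a\le b$. ∎

**Corollary 5.2.** *A space is sober if and only if it is homeomorphic to the space of closed prime ideals, with the hull-kernel topology, of a complete Hausdorff topological ring.*

*Proof.* In any topological ring, let $\operatorname{rad}(h)$ be the least closed radical ideal containing $h$. If $I$ is a closed radical ideal, then so is $\{y\mid yh\in I\}$. It follows that the closed radical ideals form a frame and that $\operatorname{rad}(h)\cap\operatorname{rad}(h')=\operatorname{rad}(hh')$.

So the closed prime ideals are the prime elements of this frame, and they form its space of points, which is sober. For the converse, apply Theorem 5.1 to the frame of opens of the given space. ∎

The quasi-Polish spaces [3] are the spaces of points of countably presented locales [8]. They include all Polish spaces and all second countable locally compact sober spaces.

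**Corollary 5.3.** *Every quasi-Polish space is homeomorphic to the space of closed prime ideals of a Polish ring.*

*Proof.* Take a model containing a countable presentation of the locale $X$. By Lemma 1.2 ii), $X_{\mathcal M}$ is the space of ordinary points of $X$. By Propositions 4.4 and 4.7, $p\mapsto P_p$ is a bijection onto the closed primes of the Polish ring $R_{\mathcal M}$.

The set $\{p\mid h\notin P_p\}$ is the union of the opens $a_\beta$ with $h\in O_\beta$, and it equals $a$ when $h=x_a$. So the bijection is a homeomorphism. ∎

### 5.2. Approximable semirings

A localic semiring is *approximable* if its suplattice of saturated opens is dualisable [12]. In that case the dual is the lattice of closed monoid ideals, which is therefore a continuous lattice, and the frame of the spectrum is $\operatorname{Rad}$. A standard separation argument (compare [2]) shows that Theorem 4.8 cannot be obtained within this class.

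**Proposition 5.4.** *The spectrum of an approximable localic semiring is spatial.*

*Proof.* Among the monoid ideals, the ideals are closed under meets and directed joins. So they too form a continuous lattice.

Let $K$ be radical and let $I_0\not\le K$. Choose successively $I_{n+1}\ll I_n^2$ with $I_{n+1}\not\le K$. The ideals which lie above $K$ and above no $I_n$ are closed under directed joins. Let $P$ be a maximal one.

If $J,J'\not\le P$, then $P\vee J$ and $P\vee J'$ both lie above some $I_n$. So $I_{n+1}\le P\vee JJ'$, and $JJ'\not\le P$. Thus $P$ is a prime element separating $I_0$ from $K$. ∎

### 5.3. Unusual examples

Neither conclusion of Theorem 4.8 is automatic. Manuell [12, §4] asks whether the spectrum is still given by the radical ideals when the frame of saturated opens is merely continuous. It is not.

**Example 5.5.** Let $Q=\mathbb F_2[[s,t]]$, with maximal ideal $\mathfrak m$ and the $\mathfrak m$-adic topology. This ring is compact. So its frame of saturated opens is continuous and its spectrum exists [12, §§3–4]. As $Q$ is noetherian, $\operatorname{Rad}(Q)$ satisfies the ascending chain condition.

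Let $c_n$ be the largest open of the spectrum over which the universal anti-ideal contains the compact open set $s+\mathfrak m^n$. These opens increase with $n$. By compactness, a closed prime lies in $c_n$ exactly when it misses $s+\mathfrak m^n$.

The prime $(s-t^n)$ meets $s+\mathfrak m^n$ but misses $s+\mathfrak m^{n+1}$. Hence $c_1<c_2<\cdots$, and the frame of the spectrum is not isomorphic to $\operatorname{Rad}(Q)$.

The paper [12] ends with a conjecture on double powerlocales, which would imply that the spectrum of a semiring can fail to exist. We can show this failure directly, and for a ring.

**Example 5.6.** Let $K_n$ be the one-point compactification of $\{1,\dots,n\}\times\mathbb N$. Let $Q$ be the limit of the discrete rings $C(K_n,\mathbb F_2)$ under restriction. This is a Polish Boolean ring. The kernels $H_n$ of its projections form a base of neighbourhoods of $0$.

Suppose $Q$ has a spectrum $Z$ with universal element $u$. The anti-ideals $\{(y,f)\mid f(y)=1\}\subseteq K_n\times Q$ are classified by maps $K_n\to Z$. These all send $\infty$ to the same point $\zeta$.

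Since $(\zeta,1)\in u$, there are an open $W\ni\zeta$ and an $n$ with $W\times(1+H_n)\le u$. By continuity, some $y\in K_{n+1}\setminus K_n$ is sent into $W$. Then every element of $1+H_n$ takes the value $1$ at $y$. But the function which vanishes only at the isolated point $y$ belongs to $1+H_n$. So $Q$ has no spectrum.
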